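\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nodal}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Prescribing the second nodal set]{Every connected two-sided analytic hypersurface is the nodal set of a second Dirichlet eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Krej\v{c}i\v{r}\'{\i}k found simply connected unbounded planar domains whose second nodal line is a straight line that does not touch the boundary. We show that the straight line can be replaced by any properly embedded real-analytic copy of $\R$. More generally, every connected two-sided real-analytic hypersurface of $\R^d$, $d\ge2$, compact or not, is exactly the nodal set of the second Dirichlet eigenfunction of a Euclidean domain of finite volume. The domain is an arbitrarily thin tubular neighbourhood of the hypersurface, and the eigenvalue is simple. In the plane this determines all connected sets that occur as second nodal sets.
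\end{abstract}
\maketitle

\section{Introduction}

For a domain $\Omega\subset\R^d$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the min--max values of the Dirichlet Laplacian. When $\lambda_2$ lies below the essential spectrum, a real eigenfunction $u$ for $\lambda_2$ is called a \emph{second eigenfunction}. We call $\lambda_2$ \emph{simple} if $\lambda_1<\lambda_2<\lambda_3$. The \emph{nodal set} is $\nodal(u)=\{X\in\Omega:u(X)=0\}$. It \emph{touches the boundary} if its closure meets $\partial\Omega$.

\subsection*{Known results}
Payne \cite{Payne} conjectured that the second nodal line of a bounded planar domain cannot be a closed curve. Melas \cite{Melas} and Alessandrini \cite{Ale} proved this for convex domains. Recent preprints show that the nodal set touches the boundary for bounded simply connected planar domains (Chen, Long and Zhang \cite{CLZ}) and for bounded convex domains in $\R^d$ (Sun \cite{Sun}).

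The first counterexample, due to M.~and T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN}, has many holes. The number of holes was reduced to six by Dahne, G\'omez-Serrano and Hou \cite{DGH}, and to one by Freitas and Leylekian \cite{FL}. Fournais \cite{Fou} and Kennedy \cite{Ken} gave examples with $d\ge3$; those of Kennedy are simply connected.

Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} constructed simply connected unbounded planar domains, symmetric and convex in two orthogonal directions, whose second nodal line does not touch the boundary. Their examples are of two types. In type (i) the nodal line is at positive distance from the boundary, and in type (ii) the spectrum is discrete. In both, the nodal line is a straight line, forced by the symmetry.

These results give particular examples and do not say which sets can be second nodal sets. Enciso and Peralta-Salas \cite{EP2} realized any compact separating hypersurface of a closed manifold of dimension at least three as the nodal set of the first nonconstant eigenfunction (see also \cite{EPS}), but they do so by choosing the Riemannian metric.

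\subsection*{New results}
We keep the Euclidean Laplacian and prescribe the nodal set exactly. A \emph{hypersurface} is a nonempty embedded submanifold of codimension one without boundary. It need not be a closed subset of $\R^d$. It is \emph{two-sided} if it has a continuous unit normal $\nu$, which is automatic for planar curves and for hypersurfaces that are closed subsets. We write $d=n+1$ and $X=(x,t)\in\R^n\times\R$.

Let $\Sigma$ be a two-sided real-analytic hypersurface and $p\in\Sigma$. Take orthonormal coordinates with origin $p$ and $t$-axis along $\nu(p)$. Call $r>0$ \emph{admissible at $p$} if $\Sigma\cap\{|x|<r,\ |t|<r\}$ is the graph of a function $\varphi$ on $\{|x|<r\}$ that extends holomorphically to $\{z\in\C^n:|z|<r\}$ with $|\nabla\varphi|\le1$. Smaller radii are then admissible too. By the implicit function theorem, each point has a neighbourhood in $\Sigma$ on which one radius is admissible. We call $\Sigma$ \emph{uniformly analytic} if one radius is admissible at all points; such a $\Sigma$ is a closed subset. Compact analytic hypersurfaces, the parabola and the sine curve are examples.

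\begin{theorem}\label{main}
Let $d\ge2$, let $\Sigma\subset\R^d$ be a connected two-sided real-analytic hypersurface, and let $\mathcal U\supset\Sigma$ be open. For every sufficiently large $\lambda$ there are positive real-analytic functions $h_\pm$ on $\Sigma$ such that $(p,t)\mapsto p+t\nu(p)$ maps $\{-h_-(p)<t<h_+(p)\}$ diffeomorphically onto a domain $\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] $\lambda_2(\Omega)=\lambda$ is simple, and its eigenfunction $u$ satisfies $\nodal(u)=\Sigma$ and $\nabla u\ne0$ on $\Sigma$.
\item[(b)] If $\Sigma$ is a closed subset of $\R^d$, then $\partial\Omega$ consists of the two analytic hypersurfaces $\{p\pm h_\pm(p)\nu(p):p\in\Sigma\}$, and the nodal set does not touch the boundary.
\item[(c)] $\Omega\subset\mathcal U$ and $\Omega$ has finite volume. In particular its spectrum is discrete.
\end{enumerate}
If $\Sigma$ is uniformly analytic, one can instead achieve \textup{(a)}, \textup{(b)} and
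\begin{enumerate}
\item[(c$'$)] $\dist(\Sigma,\partial\Omega)>0$.
\end{enumerate}
\end{theorem}

Alternatives (c$'$) and (c) extend types (i) and (ii) of \cite{FK}; for a general $\Sigma$ we do not assert any symmetry or directional convexity of $\Omega$. In case (c) nothing is assumed about the topology of $\Sigma$, its curvature, or how closely it approaches itself. The hypotheses on $\Sigma$ are necessary: a connected nodal set on which $\nabla u\neq0$ is a two-sided analytic hypersurface. In the plane we get the following characterizations.

\begin{corollary}\label{plane}
Let $\Sigma\subset\R^2$.
\begin{enumerate}
\item[(a)] If $\Sigma$ is connected, it is the nodal set of a second eigenfunction of some planar domain if and only if it is an embedded real-analytic curve without endpoints. Every analytic Jordan curve occurs for a bounded doubly connected domain with analytic boundary.
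\item[(b)] $\Sigma$ is the second nodal set of a simply connected planar domain, bounded or not, with simple $\lambda_2$ if and only if it is an embedded real-analytic curve homeomorphic to $\R$. It fails to touch the boundary exactly when it is a closed subset of $\R^2$.
\item[(c)] No simply connected planar domain with simple $\lambda_2$ has both discrete spectrum and $\dist(\nodal(u),\partial\Omega)>0$.
\end{enumerate}
\end{corollary}

Part (a) strengthens the theorem of \cite{FL} from one closed nodal line to all analytic Jordan curves. Part (c) says that the two types in \cite{FK} cannot be combined when $\lambda_2$ is simple. Theorem~\ref{main} also applies to $\Sigma=\{(x,\sin\frac1x):0<x<1\}$. It gives a bounded simply connected domain whose second nodal line has infinite length and accumulates on a whole segment of the boundary.

The preprint \cite{CLZ} is used only for the ``only if'' part of Corollary~\ref{plane}(b) and for Corollary~\ref{plane}(c). Everything else rests on classical facts.

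\subsection*{Method}
We solve the Helmholtz equation with Cauchy data $u=0$, $\partial_\nu u>0$ on $\Sigma$, and let $\Omega$ end at the first zero of $u$ on each side along each normal. Near one point of $\Sigma$ the data reproduce a flat model with a large bulge, which forces $u$ to be the \emph{second} eigenfunction. Elsewhere the data follow a positive solution of a Schr\"odinger equation on $\Sigma$ with a large potential. Then $u$ oscillates quickly in the normal direction, so $\Omega$ is thin.

The flat domain in Section~\ref{sec:W} is a version of the one in \cite{FK}. Lemma~\ref{runge} adapts the duality proof of the Lax--Malgrange theorem \cite{Lax,Mal}, with a fundamental solution obtained by Ewald's splitting. Combining Runge approximation with stability of zero sets is a strategy of Enciso and Peralta-Salas \cite{EP1}.

\section{Two tools}

On $\C^N$, $|z|$ is the Hermitian norm and $z\cdot z=\sum z_i^2$. The symbols $B_r$ and $B(p,r)$ denote real balls. Coefficients of differential operators are real at real points.

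\subsection{Analytic estimates}
We use two classical facts: interior analyticity estimates and the Cauchy--Kovalevskaya theorem (see \cite{MN} and \cite[\S\S5.1, 7.5]{Hor}). For each $N$ there are $c_N\in(0,\frac12]$, $\eta_N>0$ and $C_N$ with the following property. Let $\mathcal L$ be a second order operator whose coefficients are holomorphic on the unit ball of $\C^N$ and differ from those of $\Delta$ by at most $\eta_N$.
\begin{enumerate}
\item[(A)] A solution of $\mathcal Lu=0$ on the real unit ball with $|u|\le1$ extends holomorphically to $|z|<c_N$, with $|u|\le C_N$ there.
\item[(B)] If $N\geq 2$ and $f$ is holomorphic on the unit ball of $\C^{N-1}$ with $|f|\le1$, then the problem $\mathcal Lu=0$, $(u,\partial_Nu)|_{z_N=0}=(0,f)$ has a unique holomorphic solution on $|z|<c_N$, and $|u|\le C_N$.
\end{enumerate}
Fix $c=\min_{N\le d+2}c_N$. We need the radius to be independent of the term of order zero.

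\begin{lemma}\label{analytic}
Let $N\le d$ and $r>0$. Let $\mathcal L_j$ be second order operators with coefficients holomorphic on $\{z\in\C^N:|z|<r\}$. Suppose the coefficients of orders one and two converge uniformly to those of $\Delta$, and the coefficients $a_j$ of order zero are uniformly bounded. Then for large $j$, \textup{(A)} and \textup{(B)} hold with the radii $1$ and $c_N$ replaced by $r$ and $cr$, and with a bound independent of $j$.
\end{lemma}

\begin{proof}
Rescale to $r=1$ and choose $\beta>0$ with $|a_j|\le\eta_{N+2}\beta^2$. Then $\mathcal L_ju=0$ if and only if $u(z)\cos(\beta y_1)e^{\beta y_2}$ is annihilated by
\[
(\mathcal L_j-a_j)+(1-\beta^{-2}a_j)\partial_{y_1}^2+\partial_{y_2}^2 .
\]
For large $j$ the classical facts apply to this operator in $N+2$ variables. Setting $y=0$ gives (A). For (B), use the data $f\cos(\beta y_1)e^{\beta y_2}$. By local existence and uniqueness the solution has the product form near $0$. So its restriction to $y=0$ solves the original problem near $0$, and hence on $|z|<c$.
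\end{proof}

\subsection{First zeros}
A function $y\in C^1[0,b]$ has a \emph{transversal first zero} $\tau\in(0,b)$ if
\[
y(0)=0<y'(0),\qquad y>0\ \text{on }(0,\tau),\qquad y(\tau)=0>y'(\tau).
\]
This property is stable:
\begin{enumerate}
\item[(S)] If $y_j\to y$ in $C^1[0,b]$ and $y_j(0)=0$, then for large $j$ the function $y_j$ has a transversal first zero $\tau_j$, and $\tau_j\to\tau$.
\end{enumerate}
Indeed, for large $j$ we have $y_j'>0$ near $0$, $y_j'<0$ and a sign change near $\tau$, and $y_j>0$ in between.

\section{The flat model}

\subsection{A slab with a bulge}\label{sec:W}

\begin{lemma}\label{bulge}
There are $R_0>0$, $k\in(0,\frac1{10}]$ and a smooth radial function $H:\R^n\to[\pi,\infty)$, equal to $\pi$ for $|x|\ge R_0$, with the following properties. The domain $W=\{|t|<H(x)\}$ satisfies $\lambda_3(W)>k^2$, and $k^2$ is an eigenvalue of $W$ with an eigenfunction $\psi$ that is odd in $t$, radial in $x$, and positive for $t>0$.
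\end{lemma}

\begin{proof}
Let $\mathcal C=\{|x|<1,\ |t|<l\}$, with $l>1$ so large that $\lambda_2(\mathcal C)$ is simple and has an eigenfunction odd in $t$. For $0<\eta<1$ take a smooth radial $H_\eta$ with values in $[\eta,l]$, equal to $l$ for $|x|\le1$ and to $\eta$ for $|x|\ge1+\eta$. Put $W_\eta=\{|t|<H_\eta(x)\}\supset\mathcal C$.

Suppose $f_\eta\in H_0^1(W_\eta)$ is bounded in $H^1$ as $\eta\to0$. The Poincar\'e inequality in $t$ gives $\int_{|x|>2}f_\eta^2=O(\eta^2)$. So a subsequence converges in $L^2(\R^d)$ and weakly in $H^1$. The limit vanishes a.e.\ outside $\mathcal C$, and hence lies in $H^1_0(\mathcal C)$. Applying this to orthonormal bases of almost optimal three-dimensional subspaces gives $\lambda_3(W_\eta)\to\lambda_3(\mathcal C)$. Thus for small $\eta$,
\[
\lambda_1(W_\eta\cap\{t>0\})\le\lambda_2(\mathcal C)<\lambda_3(W_\eta).
\]
The left side is the bottom of the spectrum of $W_\eta$ on odd functions. It lies below the essential spectrum, so it is an eigenvalue. Its eigenfunction is the odd extension of the ground state of the upper half, which is positive and, being unique, radial. Now dilate by $\pi/\eta$, with $\eta$ small.
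\end{proof}

We fix the following objects, which depend only on $d$:
\begin{equation}\label{constants}
P=\Delta+k^2,\quad \kappa=\sqrt{1-k^2},\quad L=\max H+1,\quad R=4L/c,\quad T=4R/c .
\end{equation}
We also fix $\theta\in(0,\frac1{10}]$ so small that $W^\theta=\{|t|<(1+\theta)H(x)\}$ satisfies
\begin{equation}\label{gap}
\lambda_3(W^\theta)\ge(1+\theta)^{-2}\lambda_3(W)>k^2 .
\end{equation}
The first inequality comes from stretching the variable $t$.

For $z$ in $\C^n$ or $\C^d$ with $|\im z|\le3T/4$, put $\langle z\rangle=(z\cdot z+T^2)^{1/2}$. This is holomorphic, because $\re\langle z\rangle^2\ge|\re z|^2+7T^2/16$. On this tube in $\C^n$ define
\[
E(z)=\langle z\rangle^{-(n-1)/2}e^{-\kappa\langle z\rangle}.
\]
The function $E$ has no zeros and $\nabla E/E$ is bounded. With $s=\langle z\rangle$ and $\alpha=\kappa+\frac{n-1}{2s}$, a computation gives
\[
\frac{\Delta E}{E}=\Big(\alpha^2+\frac{n-1}{2s^2}\Big)\Big(1-\frac{T^2}{s^2}\Big)-\alpha\Big(\frac{n-1}{s}+\frac{T^2}{s^3}\Big).
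\]
This is a polynomial in $1/s$ with constant term $\kappa^2$. For $Z\in\C^d$ let $V(Z)$ be its value at $s=\langle Z\rangle$. Then $V$ is bounded and holomorphic on $|\im Z|<3T/4$, and
\begin{equation}\label{V}
\Delta E=V(\cdot,0)E\ \text{ on }\R^n,\qquad V(Z)\to\kappa^2\ \text{ uniformly as }|\re Z|\to\infty .
\end{equation}

In $|x|>R_0$, repeated odd reflection extends $\psi$ to a solution $\sum_{m\ge1}\psi_m(|x|)\sin mt$ of $P\psi=0$ for all $t$. Each $\psi_m$ is a radial $L^2$ solution of $\Delta\psi_m=\kappa_m^2\psi_m$, where $\kappa_m=\sqrt{m^2-k^2}$. It is therefore a multiple of $r^{1-n/2}K_{n/2-1}(\kappa_mr)$, where $K_{n/2-1}$ is the modified Bessel function. Since $\psi_1>0$, it is asymptotic to a positive multiple of $r^{-(n-1)/2}e^{-\kappa r}$. We normalize $\psi$ so that $\psi_1/E\to1$. The maximum principle gives $|\psi_m(r)|\le Ce^{-\kappa_m(r-R_0-1)}$ for $r\ge R_0+1$, with $C$ independent of $m$. Hence $\sum_{m\ge2}m|\psi_m|=o(E)$.

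The function $\psi$ is smooth on $\overline W$. Let $\tilde\psi\in C^\infty(\R^d)$ be odd in $t$, equal to $\psi$ on $\overline W$, and equal to the reflected extension for $|x|\ge R_0+1$. Then
\begin{equation}\label{psi}
\operatorname{supp}P\tilde\psi\subset\{|x|\le R_0+1\}\setminus W,\qquad
\frac{\tilde\psi(x,\cdot)}{E(x)}\to\sin\ \text{ in }C^1(\R)\text{ as }|x|\to\infty .
\end{equation}
By Hopf's lemma, $\tilde\psi(x,\cdot)$ has the transversal first zero $H(x)$.

\subsection{Approximation by solutions on a wide slab}
We shall replace $\tilde\psi$ by an exact solution on $|t|<T$. We first construct a real fundamental solution $G\in L^1_{\rm loc}(\R^d)$ of $P$ such that, for every multi-index $\beta$ and every $T'>0$,
\begin{equation}\label{G}
|\partial^\beta G(x,t)|\le C_{\beta,T'}e^{-2|x|}\qquad(|x|\ge1,\ |t|\le T').
\end{equation}
Let $p_s$ be the heat kernel of $\R^d$. The function $G_1=-\int_0^1e^{k^2s}p_s\,ds$ satisfies \eqref{G}, and $PG_1$ is the Dirac mass minus $e^{k^2}p_1$. Define $G_2$ by its Fourier transform in $x$:
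\[
\widehat G_2(\xi,t)=\frac{e^{k^2-\xi\cdot\xi}}{\sqrt{4\pi}}\int_0^t
\frac{\sin\big((t-s)\sqrt{k^2-\xi\cdot\xi}\,\big)}{\sqrt{k^2-\xi\cdot\xi}}\,e^{-s^2/4}\,ds .
\]
Then $PG_2=e^{k^2}p_1$. The function $\widehat G_2$ and its $t$-derivatives are entire in $\xi$, and are $O(e^{-|\re\xi|^2/2})$ for $|\im\xi|\le2$, $|t|\le T'$. Shifting the contour by $2ix/|x|$ in the inversion formula gives \eqref{G} for $G_2$. Take $G=G_1+G_2$.

Let $\mathcal S$ be the real span of the functions $G(\cdot-Y)$ with $|Y_d|>T$. Its elements solve $Pw=0$ near the slab $|t|\le T$. On this slab they and their derivatives are $o(E)$ as $|x|\to\infty$.

Let $b:\R^n\to(0,T]$ be continuous and equal to $T$ outside a compact set. Put
\[
K_b=\{|t|\le b(x)\},\qquad \|f\|_b=\sup_{K_b}\frac{|f|+|\partial_tf|}{E(x)} .
\]

\begin{lemma}\label{runge}
\textup{(a)} If $g\in C_c^\infty(\R^d\setminus K_b)$, then $G*g$ is a $\|\cdot\|_b$-limit of elements of $\mathcal S$.

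\textup{(b)} If $A\subset\{|t|<T\}$ is compact, has measure zero and has connected complement in $\R^d$, then $\mathcal S$ is dense in $C(A)$.
\end{lemma}

\begin{proof}
(a) The map $f\mapsto(f/E,\partial_tf/E)$ sends $\mathcal S$ and $G*g$ into $C_0(K_b)^2$. By the Hahn--Banach theorem it suffices to consider a functional
\[
\Lambda f=\int\frac fE\,dm_0+\int\frac{\partial_tf}E\,dm_1
\]
that annihilates $\mathcal S$, where $m_0,m_1$ are finite signed measures on $K_b$, and to show $\Lambda(G*g)=0$. Put $\Phi(Y)=\Lambda(G(\cdot-Y))$ for $Y\notin K_b$. By \eqref{G} we may differentiate under the integral, so $P\Phi=0$ and $\Phi$ is analytic. It vanishes on $\{|Y_d|>T\}$, which meets both components of $\R^d\setminus K_b$. So $\Phi\equiv0$, and by Fubini's theorem $\Lambda(G*g)=\int g\Phi=0$.

(b) Let a finite signed measure $m$ on $A$ annihilate $\mathcal S$. The function $\Phi(Y)=\int G(X-Y)\,dm(X)$ is locally integrable and $P\Phi=m$. It is analytic off $A$ and vanishes for $|Y_d|>T$. Hence it vanishes off $A$, thus almost everywhere, and $m=0$.
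\end{proof}

\begin{proposition}\label{model}
There is a real solution $v$ of $Pv=0$ in $|t|<T$, odd in $t$, such that $|v|\le CE(x)$ and $\partial_tv(x,0)/E(x)\to1$ as $|x|\to\infty$. Moreover, every $v(x,\cdot)$ has a transversal first zero $\tau(x)$, and $|\tau(x)-H(x)|<\theta$.
\end{proposition}

\begin{proof}
We use a uniform version of (S). Suppose $f$ is smooth near $K_b$, every $f(x,\cdot)$ has a transversal first zero in $(0,b(x))$, and $f(x,\cdot)/E(x)\to\sin$ in $C^1[0,T]$ as $|x|\to\infty$. By (S) this zero is continuous in $x$. Suppose also that the $f_j$ are smooth, odd in $t$, and $\|f_j-f\|_b\to0$. Then for large $j$ all $f_j(x,\cdot)$ have transversal first zeros, and these converge to those of $f$ uniformly in $x$. To see this, apply (S) to $f_j(x_j,\cdot)/E(x_j)$ along any sequence $x_j$ that converges in $\R^n\cup\{\infty\}$.

\emph{Step 1: moving the first zero into $W$ over a compact set.}
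Apply Lemma~\ref{runge}(b) to $A=\{(x,\pm H(x)):|x|\le R_0+2\}$ and the function $\operatorname{sign}t$. Let $w$ be the odd part in $t$ of a good approximation, so that $w(x,H(x))>0$ for $|x|\le R_0+2$. Put $v_1=\tilde\psi-\eta w$. By \eqref{psi} and the uniform version of (S) with $b\equiv T$, we can fix $\eta>0$ so small that $v_1(x,\cdot)$ has a transversal first zero $\tau_1(x)$ with $|\tau_1-H|<\theta/2$. The function $\tau_1$ is continuous. For $|x|\le R_0+2$ we have $v_1(x,H(x))<0$, and so $\tau_1(x)<H(x)$.

\emph{Step 2: removing the source.}
Let $\chi:\R^n\to[0,1]$ be continuous, equal to $1$ for $|x|\le R_0+1$ and to $0$ for $|x|\ge R_0+2$. Put $b=\frac12\chi\,(\tau_1+H)+(1-\chi)T$. Then $b>\tau_1$, and $K_b$ is disjoint from $\operatorname{supp}P\tilde\psi$ by \eqref{psi}. Let $g=\zeta(t)P\tilde\psi$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on $[-T,T]$. Then $g\in C_c^\infty(\R^d\setminus K_b)$, and $Pv_1=g$ in $|t|<T$.

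By Lemma~\ref{runge}(a) there are $w_j\in\mathcal S$ with $\|w_j-G*g\|_b\to0$. The odd part of $v_1-G*g+w_j$ is annihilated by $P$ in $|t|<T$. On $|t|\le T$ it is smooth and differs from $\tilde\psi$ by $o(E)$, together with its $t$-derivative. It tends to $v_1$ in $\|\cdot\|_b$. For large $j$ it is the required $v$.
\end{proof}

\begin{lemma}\label{M}
There is a bounded holomorphic function $M$ on $\{Z\in\C^d:|\im Z|<3R\}$, positive on $\R^d$, such that $M(x,0)E(x)=\partial_tv(x,0)$ and $M(Z)\to1$ uniformly as $|\re Z|\to\infty$.
\end{lemma}

\begin{proof}
For $x\in\R^n$ we have $|v|\le CE(x)$ on $B((x,0),T)$. By Lemma~\ref{analytic} with $\mathcal L_j=P$, the function $v$ extends to the complex ball of radius $cT=4R$ about $(x,0)$, with bound $C'E(x)$. These extensions agree on overlaps. By Cauchy's estimate and the boundedness of $\nabla E/E$, the function $M_0(z)=\partial_tv(z,0)/E(z)$ is bounded and holomorphic for $|\im z|<7R/2$.

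On $\R^n$, $M_0$ is positive and tends to $1$ at infinity. Montel's theorem, applied to real translates of $M_0$, shows that $M_0(z)\to1$ uniformly for $|\im z|\le3R$ as $|\re z|\to\infty$. Take $M(z,t)=1+(M_0(z)-1)e^{-t^2}$. At real points this is a convex combination of $1$ and $M_0$, so it is positive.
\end{proof}

\section{An analytic length scale on $\Sigma$}

\begin{lemma}\label{scale}
Let $\omega>0$ be continuous on $\Sigma$. There is a bounded function $\rho$ on $\Sigma$ with $0<\rho\le\omega$ such that, for each $p\in\Sigma$,
\begin{enumerate}
\item[(R1)] $\rho(p)$ is admissible at $p$;
\item[(R2)] on $\{Z\in\C^d:|Z-p|<2\rho(p)\}$ there is a holomorphic function, bounded by $2\rho(p)$, which agrees with $\rho$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(q)$ be the supremum of the admissible radii at $q$, and put $r_0=\min\{r/2,\omega,1\}$. Define
\[
\ell(Y)=\inf_{q\in\Sigma}\big(r_0(q)+|Y-q|\big),\qquad Y\in\R^d .
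\]
This function is $1$-Lipschitz. Since $\Sigma$ is embedded and $r_0$ is locally bounded away from zero, $0<\ell\le r_0$ on $\Sigma$. Put
\[
I(Z)=\int_{\R^d}D(Z,Y)^{-d}\,dY,\qquad D(Z,Y)=(Z-Y)\cdot(Z-Y)+\ell(Y)^2 .
\]
For $p\in\Sigma$, the ratio of $D(p,Y)$ to $|p-Y|^2+\ell(p)^2$ lies in $[\frac13,3]$. So $I(p)$ is comparable to $\ell(p)^{-d}$, with constants depending only on $d$. If $|Z-p|<\eta\ell(p)$ with $\eta\le1$, then
\[
|D(Z,Y)-D(p,Y)|\le2\eta\ell(p)|p-Y|+\eta^2\ell(p)^2\le6\eta D(p,Y).
\]
For a small $\eta=\eta(d)$, it follows that $I$ is holomorphic on this ball and $|I(Z)/I(p)-1|\le\frac12$. Take $\rho=c'I^{-1/d}$, with $c'=c'(d)$ so small that $2\rho\le\eta\ell$ on $\Sigma$.
\end{proof}

For alternative (c) of Theorem~\ref{main}, we take $\rho$ from Lemma~\ref{scale}, with $\omega$ integrable on $\Sigma$ and $\omega(p)\le\dist(p,\R^d\setminus\mathcal U)$. For alternative (c$'$), we take for $\rho$ a constant admissible radius. In both cases $\rho$ is bounded and satisfies (R1) and (R2).

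\begin{lemma}\label{tube}
The map $(p,t)\mapsto p+t\nu(p)$ is an analytic diffeomorphism of $\{|t|<\rho(p)/4\}$ onto an open set. The principal curvatures at $p$ are at most $1/\rho(p)$ in modulus. If $g_\Sigma$ is the induced metric, then $\rho^{-2}g_\Sigma$ is complete.
\end{lemma}

\begin{proof}
In the graph coordinates at $p$, the Schwarz lemma gives
\begin{equation}\label{schwarz}
|\nabla\varphi(z)|\le|z|/\rho(p).
\end{equation}
This bounds the curvatures and shows that the map is a local diffeomorphism. Suppose that $p+t\nu(p)=q+t'\nu(q)$ in the stated range, with $\rho(q)\le\rho(p)$. Then $|p-q|<\rho(p)/2$, so $q=(x,\varphi(x))$ in the coordinates at $p$. Comparing horizontal components gives $|x|\le|t'||\nabla\varphi(x)|\le|x|/4$. Hence $q=p$ and $t'=t$.

The set $\Sigma\cap\overline{B(p,\rho(p)/2)}$ is compact. By (R2), a path from $p$ that leaves it has length at least $\frac14$ in the metric $\rho^{-2}g_\Sigma$. So all closed balls of radius $\frac15$ in this metric are compact, and the metric is complete.
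\end{proof}

Choose a point of $\Sigma$ where $\rho\ge\frac12\sup\rho$. After a similarity, under which $\rho$ scales as a length, we may assume that this point is $0$ and that
\[
\nu(0)=e_d,\qquad\rho(0)=1,\qquad\rho\le2 .
\]
For small $\eps>0$ put $\Sigma_\eps=\eps^{-1}\Sigma$ and $\delta(p)=\rho(\eps p)\in(0,2]$ for $p\in\Sigma_\eps$. The radius $\delta(p)/\eps$ is admissible at $p$ for $\Sigma_\eps$. We shall construct a domain around $\Sigma_\eps$ with second eigenvalue $k^2$.

\subsection*{Test sequences}
A \emph{test sequence} consists of numbers $\eps_j\to0$ and points $p_j\in\Sigma_{\eps_j}$. Put $\delta_j=\delta(p_j)$ and $A_j(X)=p_j+\delta_jQ_jX$, where $Q_j$ is orthogonal and $Q_je_d=\nu(p_j)$. In the cylinder $|x|,|t|<1/\eps_j$, the hypersurface $A_j^{-1}\Sigma_{\eps_j}$ is the graph of a function $\varphi_j$ holomorphic on $|z|<1/\eps_j$. By \eqref{schwarz}, $|\nabla\varphi_j(z)|\le\eps_j|z|$. The chart $q_j(z)=A_j(z,\varphi_j(z))$ satisfies
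\begin{equation}\label{chart}
|q_j(z)-p_j|\le3|z|,\qquad\varphi_j\to0,\qquad\delta(q_j(z))/\delta_j\to1 .
\end{equation}
Both limits are locally uniform on $\C^n$. The last one follows from (R2) and the Schwarz lemma.

Every test sequence has a subsequence of one of two kinds.
\begin{itemize}
\item \emph{Near:} $p_j\to(a,0)$ for some $a\in\R^n$, $\delta_j\to1$ and $\nu(p_j)\to e_d$. We then choose $Q_j\to I$.
\item \emph{Far:} $|p_j|\to\infty$ and $\delta_j\to\delta_\infty\in[0,2]$.
\end{itemize}
For bounded $p_j$ this follows from \eqref{chart} for the charts centred at $0$. To prove a statement for all small $\eps$ and all $p\in\Sigma_\eps$, it suffices to prove it along a subsequence of every test sequence. We use this repeatedly.

\section{The Cauchy problem on $\Sigma_\eps$}

\begin{lemma}\label{ground}
For small $\eps$ there are $\gamma_\eps\in\R$ and a smooth function $E_\eps>0$ on $\Sigma_\eps$ with
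\begin{equation}\label{Eeps}
\Delta_{\Sigma_\eps}E_\eps=\delta^{-2}(V-\gamma_\eps)E_\eps,\qquad\int_{\Sigma_\eps}\delta^{-2}E_\eps^2\,d\sigma<\infty .
\end{equation}
As $\eps\to0$, we have $\gamma_\eps\to0$, and $E_\eps\to E$ locally uniformly on $\R^n$ in the graph chart centred at $0$.
\end{lemma}

\begin{proof}
By \eqref{V}, $E$ is a positive $H^1$ eigenfunction of $-\Delta+V(\cdot,0)$ on $\R^n$. So it is the ground state, and its eigenvalue $0$ is simple.

In $L^2(\Sigma_\eps,\delta^{-2}d\sigma)$ consider the operator defined by the closure of the form
\[
\int_{\Sigma_\eps}\big(|\nabla f|^2+\delta^{-2}Vf^2\big)\,d\sigma,\qquad f\in C_c^\infty(\Sigma_\eps).
\]
Let $\gamma_\eps\ge\inf_{\R^d}V$ be the bottom of its spectrum. Using compactly supported approximations of $E$ as test functions in the chart at $0$ gives $\limsup\gamma_\eps\le0$.

Fix $S_0$ with $V\ge\kappa^2/2$ on $\R^d\setminus B_{S_0}$. For small $\eps$ the set $\Sigma_\eps\cap\overline{B_{S_0}}$ is a compact part of the chart at $0$. By Rellich's theorem, the essential spectrum then lies in $[\kappa^2/2,\infty)$. So for small $\eps$, $\gamma_\eps$ is an eigenvalue smaller than $\kappa^2/4$. Since $\Sigma_\eps$ is connected, it has a positive eigenfunction $E_\eps$. Normalize it by $E_\eps(0)=E(0)$.

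Harnack's inequality and interior estimates show that every sequence $\eps_j\to0$ has a subsequence along which $\gamma_\eps\to\gamma$ and $E_\eps\to F$ in $C^1_{\rm loc}(\R^n)$. Here $F>0$ and $(-\Delta+V(\cdot,0))F=\gamma F$. The energy identity for $E_\eps$ gives
\[
\int_{\Sigma_\eps}\Big(|\nabla E_\eps|^2+\frac{\kappa^2}4\delta^{-2}E_\eps^2\Big)d\sigma\le C\int_{\Sigma_\eps\cap B_{S_0}}\delta^{-2}E_\eps^2\,d\sigma\le C' .
\]
Hence $F\in H^1(\R^n)$. Since $F$ is not orthogonal to $E$, we get $\gamma=0$. Simplicity and the normalization give $F=E$.
\end{proof}

Now consider the Cauchy problem
\begin{equation}\label{cauchy}
Pu=0,\qquad u=0\ \text{ and }\ \partial_\nu u=ME_\eps\ \text{ on }\Sigma_\eps .
\end{equation}

\begin{proposition}\label{local}
For all small $\eps$ and all $p\in\Sigma_\eps$, problem \eqref{cauchy} has a real solution $u_p$ on $B(p,3L\delta(p))$. Every test sequence has a near or far subsequence along which
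\[
U_j=\frac{u_{p_j}\circ A_j}{\delta_jE_{\eps_j}(p_j)}
\]
converges in $C^1(\overline{B_{2L}})$. The limit is
\[
\frac{v(a+x,t)}{E(a)}\ \text{ in the near case},\qquad F(x)\frac{\sin\mu t}{\mu}\ \text{ in the far case},
\]
where $F(0)=1$ and $\mu=(\kappa^2+k^2\delta_\infty^2)^{1/2}$.
\end{proposition}

\begin{proof}
Take a near or far test sequence, and let $F_j=E_{\eps_j}\circ q_j/E_{\eps_j}(p_j)$. Let $g_j=I+\nabla\varphi_j\otimes\nabla\varphi_j$ be the metric of the graph. Then $F_j(0)=1$ and
\begin{equation}\label{Fj}
\Delta_{g_j}F_j=\Big(\frac{\delta_j}{\delta\circ q_j}\Big)^2(V\circ q_j-\gamma_{\eps_j})F_j .
\end{equation}
Since $F_j>0$ and $V$ is bounded on $\R^d$, Harnack's inequality bounds $F_j$ on $B_{T/4}$, uniformly for large $j$. For complex $|z|<T/4$ we have $|\im q_j(z)|<3T/4$ by \eqref{chart}. So \eqref{Fj} satisfies the hypotheses of Lemma~\ref{analytic} with $r=T/4$. Hence the $F_j$ are holomorphic and uniformly bounded on $|z|<cT/4=R$. By Lemma~\ref{M} and \eqref{chart}, so are the $M\circ q_j$.

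In terms of $U_j$, problem \eqref{cauchy} says that $\Delta U_j+k^2\delta_j^2U_j=0$, that $U_j=0$ on the graph of $\varphi_j$, and that the normal derivative there is $(M\circ q_j)F_j$. Use the coordinates $(x,y)$ with $y=t-\varphi_j(x)$. The operator then satisfies the hypotheses of Lemma~\ref{analytic} with $r=R$. The data on $y=0$ become
\[
U_j=0,\qquad\partial_yU_j=(1+\nabla\varphi_j\cdot\nabla\varphi_j)^{-1/2}(M\circ q_j)F_j .
\]
So for large $j$ there are uniformly bounded holomorphic solutions on the complex ball of radius $cR=4L$. By uniqueness they are real at real points. Since $\varphi_j\to0$, they are defined on $B_{3L}$ in the coordinates $(x,t)$. This proves the first assertion.

By Montel's theorem, along a subsequence $F_j\to F$ and $U_j\to U$, locally uniformly with all derivatives. In the near case, Lemma~\ref{ground} gives $F=E(a+\cdot)/E(a)$. So $PU=0$, $U(x,0)=0$, and
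\[
\partial_tU(x,0)=M(a+x,0)E(a+x)/E(a)=\partial_tv(a+x,0)/E(a).
\]
In the far case $V\circ q_j\to\kappa^2$ and $M\circ q_j\to1$. So $\Delta F=\kappa^2F$, and $\Delta U+k^2\delta_\infty^2U=0$ with Cauchy data $(0,F)$. In each case the function in the statement solves the same analytic Cauchy problem, so it equals $U$.
\end{proof}

Let $L\eps<\frac14$. By Lemma~\ref{tube}, $(p,t)\mapsto p+t\nu(p)$ gives analytic coordinates on
\[
\mathcal T_\eps=\{p+t\nu(p):p\in\Sigma_\eps,\ |t|<L\delta(p)\}.
\]
The principal curvatures of $\Sigma_\eps$ at $p$ are at most $\eps/\delta(p)$ in modulus. So on $\mathcal T_\eps$ the Euclidean metric and volume agree with those of the product $\Sigma_\eps\times\R$ up to factors $1+O(\eps)$, uniformly.

Define $u$ on $\mathcal T_\eps$ by $u(p+t\nu(p))=u_p(p+t\nu(p))$. If $q\in\Sigma_\eps$ is close to $p$, then $u_q=u_p$ near $q$ by uniqueness, and hence on the intersection of their balls. So $u=u_p$ near the normal segment over $p$. Thus $u$ solves \eqref{cauchy} on all of $\mathcal T_\eps$.

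\begin{lemma}\label{zeros}
There are constants $C$ and $S_1$ such that the following hold for all small $\eps$ and all $p\in\Sigma_\eps$.
\begin{enumerate}
\item[(a)] $|u|/\delta(p)+|\nabla u|\le CE_\eps(p)$ on the normal segment of $\mathcal T_\eps$ over $p$.
\item[(b)] The functions $s\mapsto\pm u(p\pm s\delta(p)\nu(p))$ have transversal first zeros $\tau_\pm(p)\in(3,L)$.
\item[(c)] $\tau_\pm(p)<7/2$ if $|p|\ge S_1$.
\end{enumerate}
Moreover, $\tau_\pm(p_j)\to\tau(a)$ along every near test sequence.
\end{lemma}

\begin{proof}
Part (a) follows from the $C^1$ convergence in Proposition~\ref{local}. Next apply (S) to $s\mapsto\pm U_j(0,\pm s)$. In the near case the limit has the transversal first zero $\tau(a)$, and
\[
3<\pi-\theta<\tau(a)<\max H+\theta<L .
\]
In the far case $\mu^2=1+k^2(\delta_\infty^2-1)\in[0.99,1.03]$. So the limit has the transversal first zero $\pi/\mu\in(3,7/2)$. This gives (b) and the last assertion. If (c) failed for every $S_1$ and arbitrarily small $\eps$, there would be a far test sequence with $\max\tau_\pm(p_j)\ge7/2$, which we have just excluded.
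\end{proof}

\section{Proof of Theorem~\ref{main}}

Put $h^\eps_\pm=\delta\tau_\pm$. These functions are continuous by (S), and hence analytic by the implicit function theorem. Define the domain
\[
\Omega_\eps=\{p+t\nu(p):p\in\Sigma_\eps,\ -h^\eps_-(p)<t<h^\eps_+(p)\}.
\]
In $\Omega_\eps$ the function $u$ has the sign of $t$. So its zero set there is exactly $\Sigma_\eps$, where $\partial_\nu u>0$. It also vanishes on the two graphs $t=\pm h^\eps_\pm$.

\subsection*{Step 1: $u$ is a Dirichlet eigenfunction}
Extend functions on $\Sigma_\eps$ to be constant along normals. By Lemma~\ref{zeros}(a), \eqref{Eeps} and $\delta\le2$,
\[
\int_{\Omega_\eps}\big(\delta^{-2}u^2+|\nabla u|^2\big)\le C\int_{\Sigma_\eps}\delta E_\eps^2\,d\sigma<\infty .
\]
In particular $u\in H^1(\Omega_\eps)$. The metric $\delta^{-2}g_{\Sigma_\eps}$ is complete by Lemma~\ref{tube}. So there are compactly supported Lipschitz functions $\chi_i:\Sigma_\eps\to[0,1]$ with $\chi_i\to1$ pointwise and $|\nabla\chi_i|\le1/(i\delta)$.

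Each $\chi_iu$, extended by zero outside $\Omega_\eps$, is continuous on $\R^d$ and compactly supported. It lies in $H^1(\Omega_\eps)$ and vanishes on $\partial\Omega_\eps$, so it lies in $H_0^1(\Omega_\eps)$. The integral bound gives $\chi_iu\to u$ in $H^1$. Hence $u\in H_0^1(\Omega_\eps)$, and $k^2$ is an eigenvalue.

\subsection*{Step 2: $\lambda_3(\Omega_\eps)>k^2$}
Put $\lambda_*=\min\{\lambda_3(W^\theta),\frac1{25}\}$. By \eqref{gap} and $k\le\frac1{10}$, we have $\lambda_*>k^2$. For $S>0$ take smooth functions $\zeta_1,\zeta_2$ on $\R^d$ with
\[
\zeta_1^2+\zeta_2^2=1,\quad\zeta_1=1\text{ on }B_S,\quad\operatorname{supp}\zeta_1\subset B_{2S},\quad|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\le C_0S^{-2},
\]
where $C_0$ is independent of $S$. Fix $S\ge S_1+2L$ so large that $\lambda_*-C_0S^{-2}>k^2$.

We claim that $\Omega_\eps\cap B_{2S}\subset W^\theta$ for small $\eps$. Otherwise there are $\eps_j\to0$ and points $p_j+t_j\nu(p_j)\in\Omega_{\eps_j}\cap B_{2S}$ outside $W^\theta$. The $p_j$ are bounded. By Lemma~\ref{zeros}, along a near subsequence these points tend to some $(a,t)$ with $|t|\le\tau(a)<(1+\theta)H(a)$. This limit lies in the open set $W^\theta$, a contradiction.

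Let $f\in C_c^\infty(\Omega_\eps)$. A normal segment of $\Omega_\eps$ that meets the support of $\zeta_2f$ has its foot in $|p|\ge S-2L\ge S_1$. By Lemma~\ref{zeros}(c) and $\delta\le2$, its length is less than $14$. Note that $(\pi/14)^2>1/25$. So for small $\eps$, the Poincar\'e inequality on these segments gives
\[
\int|\nabla(\zeta_2f)|^2\ge(1-O(\eps))\Big(\frac\pi{14}\Big)^2\int(\zeta_2f)^2\ge\lambda_*\int(\zeta_2f)^2 .
\]

By the claim, $\zeta_1f\in C_c^\infty(W^\theta)$. Every three-dimensional subspace of $C_c^\infty(\Omega_\eps)$ therefore contains some $f\ne0$ with
\[
\int|\nabla(\zeta_1f)|^2\ge\lambda_3(W^\theta)\int(\zeta_1f)^2 .
\]
Indeed, either multiplication by $\zeta_1$ has a kernel on the subspace, or its image is three-dimensional and the min--max principle applies. For this $f$, the IMS localization formula gives
\[
\int|\nabla f|^2=\sum_{i=1}^2\int\big(|\nabla(\zeta_if)|^2-|\nabla\zeta_i|^2f^2\big)\ge(\lambda_*-C_0S^{-2})\int f^2 .
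\]
Hence $\lambda_3(\Omega_\eps)\ge\lambda_*-C_0S^{-2}>k^2$.

\subsection*{Step 3: conclusion}
The eigenvalue $k^2$ lies below $\lambda_3(\Omega_\eps)$, so it equals $\lambda_1$ or $\lambda_2$. It is not $\lambda_1$, because $u$ changes sign and $\Omega_\eps$ is connected. Thus $\lambda_1<\lambda_2=k^2<\lambda_3$.

Put $\Omega=\eps\Omega_\eps$ and $h_\pm(p)=\eps h^\eps_\pm(p/\eps)$, so that
\[
3\eps\rho<h_\pm<L\eps\rho<\rho/4 .
\]
Then $\lambda_2(\Omega)=k^2/\eps^2$, which takes every sufficiently large value. This proves (a).

Suppose that $\Sigma$ is a closed subset. Since the $h_\pm$ are bounded, every point of $\overline\Omega$ has the form $p+t\nu(p)$ with $p\in\Sigma$ and $-h_-(p)\le t\le h_+(p)$. Together with Lemma~\ref{tube}, this gives (b).

For the first choice of $\rho$ we have $h_\pm<\omega$. So $\Omega\subset\mathcal U$ and $|\Omega|\le C\int_\Sigma\omega\,d\sigma<\infty$. Finite volume makes the embedding $H_0^1(\Omega)\subset L^2(\Omega)$ compact. This proves (c).

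Finally, suppose that $\rho$ is constant, so $\rho\equiv1$. Let $X=p\pm h_\pm(p)\nu(p)\in\partial\Omega$, and let $q$ be a nearest point of $\Sigma$. Then $X=q+t\nu(q)$ with $|t|\le h_\pm(p)<\frac14$, so $q=p$ by Lemma~\ref{tube}. Hence $\dist(\Sigma,\partial\Omega)\ge3\eps$, which proves (c$'$).\qed

\section{Proof of Corollary~\ref{plane}}

All the existence statements follow from Theorem~\ref{main}, since $\Omega$ is diffeomorphic to $\Sigma\times(-1,1)$.

For the converse in (a) we recall a standard argument. Let $u$ be a second eigenfunction of a planar domain. By Courant's theorem, which holds below the essential spectrum, the sets $\{u>0\}$ and $\{u<0\}$ are nonempty and connected. Near a point $p$ with $u(p)=0$ and $\nabla u(p)=0$ there would be at least four sectors of alternating sign \cite{Cheng}. Joining two positive sectors inside $\{u>0\}$ would give a Jordan curve through $p$ that separates two negative sectors. This contradicts the connectedness of $\{u<0\}$. So $\nabla u\ne0$ on $\nodal(u)$, and $\nodal(u)$ is an analytic one-dimensional submanifold, relatively closed in $\Omega$. This completes (a).

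Now let $\Omega$ be simply connected with simple $\lambda_2$. Each component of $\nodal(u)$ separates $\Omega$, and there are only two nodal domains. So $\nodal(u)$ is connected, and it is homeomorphic to $\R$ or to a circle. To exclude the circle we use \cite[Theorem~1.2]{CLZ}: \emph{on a bounded simply connected planar domain, the interior zero set of every second eigenfunction is an open simple arc joining two distinct prime ends.}

Exhaust $\Omega$ by the images $\Omega_j$ of increasing concentric discs under a Riemann map. These are bounded and simply connected, and $\lambda_i(\Omega_j)\to\lambda_i(\Omega)$ by the min--max principle. Since $\lambda_1(\Omega)<\lambda_2(\Omega)$, the spectral theorem shows that the normalized ground states of $\Omega_j$ converge in $L^2$ to that of $\Omega$. Normalized second eigenfunctions $u_j$ of $\Omega_j$ are therefore asymptotically orthogonal to the ground state of $\Omega$, and their energies tend to $\lambda_2(\Omega)<\lambda_3(\Omega)$. So, with suitable signs, $u_j\to u/\|u\|_2$ in $L^2$. By interior estimates the convergence is locally uniform.

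Suppose that $\nodal(u)$ is a Jordan curve. Its interior lies in $\Omega$; say $u<0$ there. Then $u>0$ on a slightly larger Jordan curve $J$. For large $j$, the function $u_j$ is positive on $J$ and negative somewhere inside $J$. So $\nodal(u_j)$ has a compact component, which contradicts the quoted theorem. Hence $\nodal(u)$ is homeomorphic to $\R$. Being relatively closed in $\Omega$, it fails to touch the boundary exactly when it is closed in $\R^2$. This proves (b).

If in addition $\dist(\nodal(u),\partial\Omega)>0$, then $\nodal(u)$ is closed and not compact, so it is unbounded. Then $\Omega$ contains infinitely many disjoint discs of a fixed radius, and its spectrum is not discrete. This proves (c).\qed

\begin{thebibliography}{99}

\bibitem{Ale} G.~Alessandrini, \emph{Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains}, Comment. Math. Helv. \textbf{69} (1994), 142--154.

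\bibitem{CLZ} Z.~Chen, C.-G.~Long and S.~Zhang, \emph{Multiplicity of the second Dirichlet eigenvalue and the nodal line conjecture on simply connected plane domains}, arXiv:2612.11171.

\bibitem{Cheng} S.-Y.~Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem{DGH} J.~Dahne, J.~G\'omez-Serrano and K.~Hou, \emph{A counterexample to Payne's nodal line conjecture with few holes}, Commun. Nonlinear Sci. Numer. Simul. \textbf{103} (2021), 105957.

\bibitem{EP1} A.~Enciso and D.~Peralta-Salas, \emph{Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math. \textbf{249} (2013), 204--249.

\bibitem{EP2} A.~Enciso and D.~Peralta-Salas, \emph{Eigenfunctions with prescribed nodal sets}, J. Differential Geom. \textbf{101} (2015), 197--211.

\bibitem{EPS} A.~Enciso, D.~Peralta-Salas and S.~Steinerberger, \emph{Prescribing the nodal set of the first eigenfunction in each conformal class}, arXiv:1503.05105.

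\bibitem{Fou} S.~Fournais, \emph{The nodal surface of the second eigenfunction of the Laplacian in $\R^D$ can be closed}, J. Differential Equations \textbf{173} (2001), 145--159.

\bibitem{FK} P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Unbounded planar domains whose second nodal line does not touch the boundary}, Math. Res. Lett. \textbf{14} (2007), 107--111; arXiv:math/0511516.

\bibitem{FL} P.~Freitas and R.~Leylekian, \emph{Payne's nodal line conjecture fails on doubly-connected planar domains}, arXiv:2510.24436.

\bibitem{HHN} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili, \emph{The nodal line of the second eigenfunction of the Laplacian in $\R^2$ can be closed}, Duke Math. J. \textbf{90} (1997), 631--640.

\bibitem{Hor} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{Ken} J.~B.~Kennedy, \emph{Closed nodal surfaces for simply connected domains in higher dimensions}, Indiana Univ. Math. J. \textbf{62} (2013), 785--798.

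\bibitem{Lax} P.~D.~Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{Melas} A.~D.~Melas, \emph{On the nodal line of the second eigenfunction of the Laplacian in $\R^2$}, J. Differential Geom. \textbf{35} (1992), 255--263.

\bibitem{MN} C.~B.~Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{Payne} L.~E.~Payne, \emph{Isoperimetric inequalities and their applications}, SIAM Rev. \textbf{9} (1967), 453--488.

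\bibitem{Sun} J.~Sun, \emph{On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\R^n$}, arXiv:2611.19340.

\end{thebibliography}
\end{document}
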